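\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large\bf LINEAR MONADS AND AFFINE MODULI SPACES OF INSTANTON BUNDLES}
\end{center}

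\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract: }Costa and Ottaviani showed that instanton bundles of rank $2n$ on $\PP^{2n+1}$ have an affine moduli space. We prove that this holds on every projective variety of dimension $2n+1$, with arbitrary singularities, and in rank $2n+1$ as well. We also prove that no other nonempty variety of linear monads is affine. In every rank and dimension we find the optimal bound for the codimension in which a family of instanton monads degenerates. The proofs extend an isomorphism between exterior powers of the monad by means of the Kawamata--Viehweg vanishing theorem.

\section{Introduction}

Let $X$ be an irreducible complex projective variety of dimension $N\ge1$, with an ample and globally generated line bundle $\OO(1)$. A linear monad of rank $r$ on $X$ is a complex
\begin{equation}\label{monad}
\OO(-1)^{a}\xrightarrow{\ A\ }\OO^{a+c+r}\xrightarrow{\ B\ }\OO(1)^{c},\qquad a,c\ge1,
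\end{equation}
with $A$ injective and $B$ surjective at every point. If $a=c=k$, the bundle $\ker B/\operatorname{im}A$ is called a $k$-instanton bundle. We write $\cP^0$ for the variety of all monads (\ref{monad}) with given $a,c,r$. Moduli spaces are obtained as quotients of $\cP^0$ by the changes of bases in the three terms.

These bundles were introduced on $\PP^3$ in \cite{ADHM} and on $\PP^{2n+1}$ in \cite{OS}. They were later studied in higher rank (\cite{Ja}), on quadrics (\cite{CM}) and on more general varieties (\cite{JM}, \cite{MMS}). The existence problem on $\PP^N$ was solved in \cite{Fl}. Costa and Ottaviani (\cite{CO}) proved that the moduli space is affine for $X=\PP^{2n+1}$ and $r=2n$, with or without a symplectic structure. Faenzi (\cite{Fa}) adapted their proof to rank two bundles of odd determinant on the quadric threefold, which come from a slightly different monad. On arithmetically Cohen--Macaulay varieties of odd dimension, a coarse moduli space of bundles of low rank is constructed in \cite{MMS}.

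We decide when $\cP^0$ is affine, for all $X$, $a$, $c$ and $r$.

\begin{thm}\label{main}
The variety $\cP^0$ is nonempty and affine if and only if
\[N=2n+1\ \text{ is odd},\qquad a=c,\qquad r\in\{2n,\,2n+1\}.\]
In particular, on any projective variety $X$ of dimension $2n+1$ and for any $k\ge1$, the moduli spaces $I_X(2n,k)$ and $I_X(2n+1,k)$ of $k$-instanton bundles of rank $2n$ and $2n+1$ are affine.
\end{thm}

The moduli spaces are introduced in Definition~\ref{quot} and described in Corollary~\ref{points}. The theorem of \cite{CO} is the case $X=\PP^{2n+1}$, $r=2n$. We are not aware of an earlier proof even for rank three on $\PP^3$.

The complement of a dense affine open set has pure codimension one. This consequence of Theorem~\ref{main} has a sharp analogue in every rank and dimension. Put
\[\sigma=2\lfloor r/2\rfloor+2-N .\]
Instanton bundles of rank $r$ exist on $X$ exactly when $\sigma\ge1$, and the affine case is $\sigma=1$.

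\begin{thm}\label{codim}
Let $a=c=k$ and $\sigma\ge1$. Consider a family of complexes {\rm(\ref{monad})} over an irreducible variety $T$, whose general member is a monad. Then every irreducible component of the locus of members which are not monads has codimension at most $\sigma$ in $T$. The bound is attained for all $X$, $r$ and $k$.
\end{thm}

From \cite{CO} we take the idea of using the isomorphism $\wedge^pE\simeq\wedge^{r-p}E^*$; exterior powers of monads also appear in \cite{MPR}. In \cite{CO} this isomorphism shows that a certain determinant does not vanish, and the construction of that determinant depends on the cohomology of $\PP^{2n+1}$. We do not use a determinant. We regard the isomorphism as a morphism between two complexes of different lengths and extend it over the spectrum of the ring of all regular functions on $\cP^0$. This forces the spectrum to be $\cP^0$ itself.

The positive statements are proved in section 3, and section 4 contains the families which show that they are sharp. In section 5 we return to $\PP^N$. We construct an invariant in rank $2n+1$, and we show that for $N\ge3$, $\sigma\ge2$ and $k\ge2r$ even the moduli space of stable instanton bundles contains complete curves. In section 6 we recover Faenzi's theorem and prove that its analogue on del Pezzo threefolds is false.

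\section{Notation and preliminaries}

\begin{nota}
We put $V=H^0(X,\OO(1))$ and fix vector spaces $K$, $W$, $I$ of dimensions $a$, $a+c+r$, $c$. The complexes
\[K\otimes\OO(-1)\xrightarrow{\ A\ }W\otimes\OO\xrightarrow{\ B\ }I\otimes\OO(1)\]
form a closed subscheme $\cP$ of $\Hom(K,W\otimes V)\times\Hom(W,I\otimes V)$, on which $\bG=GL(K)\times GL(W)\times GL(I)$ acts. A three-term complex of vector bundles is always placed in degrees $-1,0,1$. It is called nondegenerate, or a monad, if its first map is injective and its second map is surjective at every point. The monads form the open subset $\cP^0\subset\cP$, which need not be irreducible.
\end{nota}

\begin{defn}\label{quot}
If $a=c=k$ and $\cP^0$ has a good quotient by $\bG$, we denote it by $I_X(r,k)$ and call it the moduli space of $k$-instanton bundles of rank $r$ on $X$.
\end{defn}

The group $\bG$ is reductive and the projection onto a good quotient is an affine morphism. Hence $I_X(r,k)$ exists and is affine if and only if $\cP^0$ is affine.

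Let $\widetilde X\to X$ be a projective resolution of singularities. The pullback of $\OO(1)$ is nef and big, so the Kawamata--Viehweg theorem (\cite{La}, Theorem 4.3.1) gives
\begin{equation}\label{KV}
H^i(\widetilde X,\OO(j))=0\qquad\text{for }j<0,\ i<N.
\end{equation}
For $N\ge3$ it follows from (\ref{KV}) and \cite{OSS}, Lemma II.4.1.3, that an isomorphism between the cohomology bundles of two linear monads on $\widetilde X$ lifts to an isomorphism of the monads. The latter is given by constant matrices. So for $N\ge3$ the $\bG$-orbits in $\cP^0$ correspond bijectively to the isomorphism classes of the cohomology bundles on $X$.

The next lemma is well known (compare \cite{Fl}, \cite{MMS}).

\begin{lemma}\label{rank}
Consider a monad {\rm(\ref{monad})}, where we allow one of $a$, $c$ to be zero. If $N$ is odd and $a=c$, then $r\ge N-1$. In all other cases $r\ge N$. In particular $\sigma\ge1$ if $a=c$.
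\end{lemma}

\begin{proof}
After dualizing we may assume $a\ge c$. With $h=c_1(\OO(1))$, the total Chern class of the cohomology bundle is $(1-h^2)^{-c}(1-h)^{-(a-c)}$. The coefficient of $h^N$ is positive unless $N$ is odd and $a=c$. In that case the coefficient of $h^{N-1}$ is positive. Since $h^N\neq0$, the lemma follows.
\end{proof}

Our examples are built from the matrices used in \cite{OS} and \cite{Fl}. Let $S_d$ be the space of binary forms of degree $d$, written as polynomials $g=\sum_{i=0}^d g_iz^i$. Given $m\ge0$, put $u=\lceil m/2\rceil$ and $v=\lfloor m/2\rfloor$, and use $(x,y)\in S_u\oplus S_v$ as homogeneous coordinates on $\PP^{m+1}$. For $j\ge0$ we have on $\PP^{m+1}$ the complex
\begin{equation}\label{koszul}
S_j\otimes\OO(-1)\xrightarrow{\ \alpha\ }(S_{j+u}\oplus S_{j+v})\otimes\OO\xrightarrow{\ \beta\ }S_{j+m}\otimes\OO(1),
\end{equation}
where $\alpha(f)=(xf,yf)$ and $\beta(g,h)=yg-xh$. The map $\alpha$ is injective at every point.

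\begin{lemma}\label{strata}
{\rm(i)} The locus where $\coker\beta$ has dimension $i$ has codimension at least $i$ in $\PP^{m+1}$. Its intersection with $\{x_0x_u=0\}$ has codimension at least $i+1$.

{\rm(ii)} If $m$ is even, there is a linear map $\pi\colon S_{j+m}\to S_j^*$ such that $(\alpha,\pi\beta)$ is a monad. Its cohomology is a $(j+1)$-instanton bundle of rank $m$ on $\PP^{m+1}$.
\end{lemma}

\begin{proof}
(i) Suppose that $x,y\ne0$ have a greatest common divisor of degree $i$. Then $\ker\beta\simeq S_{j+i}$, so $\dim\coker\beta=i$. These points lie in the image of the multiplication map $\PP(S_i)\times\PP(S_{u-i}\oplus S_{v-i})\to\PP^{m+1}$. This image is irreducible, has codimension at least $i$, and is not contained in $\{x_0x_u=0\}$. On $\{y=0\}$ the cokernel has dimension $u$; this subspace has codimension $v+1\ge u$ and is not contained in $\{x_0x_u=0\}$. On $\{x=0\}$ the cokernel has dimension $v$, and the codimension is $u+1\ge v+1$.

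(ii) Let $J((g,h),(g',h'))$ be the coefficient of $z^{j+u}$ in $gh'-hg'$. This is a symplectic form on $S_{j+u}^{\oplus2}$. Let $\pi(g)(f)$ be the coefficient of $z^{j+u}$ in $gf$. Then $\pi\beta$ is the transpose of $\alpha$ with respect to $J$, so it is surjective at every point.
\end{proof}

\begin{lemma}\label{general}
Let $U$ be a vector space and $\gamma\colon\mathcal F\to U\otimes\OO(1)$ a morphism of vector bundles on a projective space. Assume that for each $\rho$ the locus $\{\rk\gamma=\rho\}$ is empty or has dimension at most $\rho-c$. Then $\pi\gamma$ is surjective for a general linear map $\pi\colon U\to\CC^c$.
\end{lemma}

\begin{proof}
The maps $\pi$ which are not surjective on a given subspace of dimension $\rho\ge c$ form a subvariety of codimension $\rho-c+1$. Now count dimensions.
\end{proof}

\section{An extension theorem and the proof of affineness}

In this section $Y$ is a projective variety, $T$ is a quasi-compact separated scheme over $\CC$, and $T^0\subset T$ is a quasi-compact open subset with complement $Z$. We do not assume that $T$ is noetherian. By a family of complexes we mean a bounded complex $C$ on $Y\times T$ whose terms are pulled back from vector bundles $C^j$ on $Y$.

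\begin{defn}
The pair $(T,T^0)$ has depth at least $s$ if $H^i_Z(T,\OO_T)=0$ for $i<s$. For a family of complexes $C$ we put
\[\iota(C)=\inf\{\,i+j\ :\ H^i(Y,C^j)\neq0\,\}.\]
\end{defn}

The number $\iota(C)$ does not depend on the differentials.

\begin{lemma}\label{restrict}
If $(T,T^0)$ has depth at least $s$, the restriction map in hypercohomology
\[\HH^0(Y\times T,C)\longrightarrow\HH^0(Y\times T^0,C)\]
is injective when $\iota(C)\ge1-s$ and bijective when $\iota(C)\ge2-s$.
\end{lemma}

\begin{proof}
The K\"unneth formula holds on $Y\times T$ and on $Y\times T^0$, compatibly with restriction, as one sees from the \v Cech complexes of finite affine covers. Therefore
\[H^m_{Y\times Z}(Y\times T,C^j)\simeq\bigoplus_i H^i(Y,C^j)\otimes H^{m-i}_Z(T,\OO_T),\]
and this vanishes for $m+j<\iota(C)+s$. By the hypercohomology spectral sequence, $\HH^l_{Y\times Z}(C)=0$ for $l<\iota(C)+s$. We conclude by the exact sequence
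\[\HH^0_{Y\times Z}(C)\to\HH^0(Y\times T,C)\to\HH^0(Y\times T^0,C)\to\HH^1_{Y\times Z}(C).\qedhere\]
\end{proof}

For a bounded complex $M$ of vector bundles, let $\wedge^mM$ be the direct summand of $M^{\otimes m}$ on which the symmetric group acts by the sign character. The action is defined with the Koszul sign rule. As we are in characteristic zero, $\wedge^m$ commutes with base change and preserves quasi-isomorphisms of such complexes. Over a field it commutes with taking cohomology.

Now let $M$ be a family of three-term complexes, with $r=\rk M^0-\rk M^{-1}-\rk M^1\ge0$. Put $\det M=\det M^0\otimes(\det M^{-1}\otimes\det M^1)^{*}$ and
\[p=\lfloor r/2\rfloor+1,\qquad F=\wedge^pM,\qquad G=(\wedge^{r-p}M)^*\otimes\det M,\]
with $G=0$ if $r=0$. The complex $F$ lies in degrees $[-p,p]$. Since $r-p<p$, the complex $G$ has no terms in degrees $\pm p$. The main technical step is the next theorem.

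\begin{thm}\label{extension}
Assume that $(T,T^0)$ has depth at least $s$ and that
\begin{equation}\label{hyp}
\iota(F^*\otimes G)\ge2-s,\qquad\iota(G^*\otimes F)\ge2-s,\qquad\iota(F^*\otimes F)\ge1-s.
\end{equation}
If $M$ is nondegenerate on $Y\times T^0$, then it is nondegenerate on $Y\times T$.
\end{thm}

\begin{proof}
On $Y\times T^0$ let $E$ be the cohomology bundle of $M$. It has rank $r$ and determinant $\det M$. The maps $M\leftarrow\tau_{\le0}M\to E$ are quasi-isomorphisms of complexes of vector bundles. So in the derived category of $Y\times T^0$ we have
\[F\simeq\wedge^pE\simeq(\wedge^{r-p}E)^*\otimes\det E\simeq G.\]
Let $f^0\colon F\to G$ be this isomorphism and $g^0$ its inverse.

On any scheme, the morphisms $C\to C'$ in the derived category between bounded complexes of vector bundles form the group $\HH^0(C^*\otimes C')$. By Lemma~\ref{restrict} and the first two inequalities, $f^0$ and $g^0$ extend to morphisms $f\colon F\to G$ and $g\colon G\to F$ in the derived category of $Y\times T$. The morphism $gf-\mathrm{id}_F$ vanishes on $Y\times T^0$. By Lemma~\ref{restrict} and the third inequality, $gf=\mathrm{id}_F$.

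Let $\xi$ be any point of $Y\times T$, and take the derived pullback of this identity to the residue field of $\xi$. We find that the cohomology of $F(\xi)$ is a direct summand of the cohomology of $G(\xi)$. Hence it vanishes in degrees $\pm p$. On the other hand
\[H^{p}(F(\xi))=S^pH^{1}(M(\xi)),\qquad H^{-p}(F(\xi))=S^pH^{-1}(M(\xi)).\]
Thus $H^{\pm1}(M(\xi))=0$, which means that $M$ is nondegenerate at $\xi$.
\end{proof}

\begin{cor}\label{criterion}
Let $M$ be a family of three-term complexes on $Y$, parametrized by an affine scheme $P$ of finite type over $\CC$. If {\rm(\ref{hyp})} holds with $s=2$, then the open set $P^0\subset P$ of nondegenerate members is affine.
\end{cor}

\begin{proof}
Let $R=H^0(P^0,\OO)$ and $T=\Spec R$. Let $T^0$ be the inverse image of $P^0$ under the natural map $T\to P$. Write $P^0$ as a finite union of principal open subsets $P_{f_i}$ of $P$. Since $R_{f_i}=H^0(P_{f_i},\OO)$, the map $T^0\to P^0$ is an isomorphism. The restriction $H^0(T,\OO)\to H^0(T^0,\OO)$ is bijective and $H^1(T,\OO)=0$, so $(T,T^0)$ has depth at least $2$.

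By Theorem~\ref{extension} the pullback of $M$ to $Y\times T$ is nondegenerate. Hence $T$ maps into $P^0$, that is, $T=T^0$. So $P^0\simeq\Spec R$.
\end{proof}

\begin{lemma}\label{linear}
Let $Y=\widetilde X$ and let $M$ be a family of complexes {\rm(\ref{monad})} with $a=c$ and $\sigma\ge1$. Then {\rm(\ref{hyp})} holds with $s=\sigma+1$.
\end{lemma}

\begin{proof}
Since $a=c$, the bundle $\det M$ is trivial. So in each of the three complexes in (\ref{hyp}) the term of degree $j$ is a sum of copies of $\OO(j)$. In the first two $|j|\le r$, and in the third $|j|\le2p$. By (\ref{KV}),
\[\iota(F^*\otimes G),\ \iota(G^*\otimes F)\ge\min(0,N-r),\qquad\iota(F^*\otimes F)\ge\min(0,N-2p).\]
It remains to note that $N-2p=-\sigma$ and $N-r\ge N-2p+1=1-\sigma$.
\end{proof}

\begin{cor}\label{affine}
If $N=2n+1$, $a=c$ and $r\in\{2n,2n+1\}$, then $\cP^0$ is affine.
\end{cor}

\begin{proof}
Here $\sigma=1$. A complex on $X$ is nondegenerate if and only if its pullback to $\widetilde X$ is. Apply Lemma~\ref{linear} and Corollary~\ref{criterion} to the pullback of the universal complex to $\widetilde X\times\cP$.
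\end{proof}

\begin{cor}\label{bound}
In the situation of Theorem~\ref{codim}, every component of the locus $Z\subset T$ of degenerate members has codimension at most $\sigma$.
\end{cor}

\begin{proof}
Suppose that a component $Z_0$ has codimension greater than $\sigma$. Choose a closed point $t\in Z_0$ lying on no other component, and lift a system of parameters of $\OO_{Z_0,t}$ to functions on a neighbourhood of $t$ in $T$. Take an irreducible component through $t$ of their zero set, and shrink it. We obtain an affine variety $T'$ of dimension $d\ge\sigma+1$ with $T'\cap Z=\{t\}$.

Let $\rho\colon\widetilde T\to T'$ be a resolution. By Grothendieck duality and local duality, $H^i_{\rho^{-1}(t)}(\widetilde T,\OO)$ is the Matlis dual of $(R^{d-i}\rho_*\omega_{\widetilde T})_t$. For $i<d$ this is zero by the Grauert--Riemenschneider theorem (\cite{La}, Theorem 4.3.9); this dual form of the theorem is due to Hartshorne and Ogus (\cite{HO}). Thus $(\widetilde T,\widetilde T\setminus\rho^{-1}(t))$ has depth at least $\sigma+1$. By Lemma~\ref{linear} and Theorem~\ref{extension} the complex corresponding to $t$ is nondegenerate, a contradiction.
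\end{proof}

\begin{cor}\label{points}
Let $N=2n+1\ge3$. The affine variety $I_X(2n,k)$ is a geometric quotient, so its points are the isomorphism classes of $k$-instanton bundles of rank $2n$. In rank $2n+1$, the monads whose cohomology satisfies $H^0(E)=H^0(E^*)=0$ have a geometric quotient, which is open in the affine variety $I_X(2n+1,k)$.
\end{cor}

\begin{proof}
It suffices to show that the orbits in question are closed in $\cP^0$. Suppose that the orbit of $M$ is not. Since $\cP^0$ is affine, there is a one-parameter subgroup of $\bG$ under which $M$ has a limit in $\cP^0$ outside its orbit (\cite{Ke}, Theorem 1.4). The limit is the graded complex of a nontrivial filtration of $M$ by linear subcomplexes, and each graded piece is nondegenerate.

By Lemma~\ref{rank}, a piece with a nonzero outer term has rank at least $2n$. As $r\le2n+1<4n$, we must have $r=2n+1$ and exactly two pieces, one of which is $0\to\OO\to0$. So $\OO$ is a subbundle or a quotient of $E$.
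\end{proof}

In particular the slope stable instanton bundles of rank $2n+1$ on $\PP^{2n+1}$ form a quasi-affine variety.

\begin{rem}
Fix a symplectic or orthogonal form $J$ on $W$ and put $K=I^*$. The monads with $B=A^tJ$ form a closed subset of $\cP^0$. So for $\sigma=1$ the moduli spaces of symplectic and of orthogonal instanton bundles on $X$, defined as the quotients of this subset by $GL(I)\times Sp(W)$ and $GL(I)\times O(W)$, are affine too.
\end{rem}

\section{Degenerating families and the proof of the main results}

A general choice of $N+1$ sections of $\OO(1)$ gives a finite surjective morphism $X\to\PP^N$. A complex on $\PP^N$ is nondegenerate if and only if its pullback to $X$ is. So in the following two propositions we may assume $X=\PP^N$.

\begin{prop}\label{sharp}
If $a=c=k$ and $\sigma\ge1$, there is a morphism $\CC^\sigma\to\cP$ under which the inverse image of $\cP^0$ is $\CC^\sigma\setminus\{0\}$.
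\end{prop}

\begin{proof}
Let $m=2\lfloor r/2\rfloor$, so that $m+1=N+\sigma-1$. By Lemma~\ref{strata}(ii) there is a $k$-instanton monad of rank $m$ on $\PP^{m+1}$. If $r$ is odd, add a summand $\OO$ to its middle term. Identify $\PP^{m+1}$ with $\PP(S_{m+1})$ and $\PP^N$ with $\PP(S_N)$. For $t\in S_{\sigma-1}\simeq\CC^\sigma$, pull back the two matrices of the monad by the linear map $S_N\to S_{m+1}$, $g\mapsto tg$. For $t\neq0$ this map is injective and we get a monad. For $t=0$ we get $A=B=0$.
\end{proof}

\begin{prop}\label{unequal}
If $a\neq c$ and $r\ge N$, there are an affine open neighbourhood $T$ of $0\in\CC^2$ and a morphism $T\to\cP$ under which the inverse image of $\cP^0$ is $T\setminus\{0\}$.
\end{prop}

\begin{proof}
After dualizing we may assume $a<c$, so that $e=(c-a-1)+(r-N)\ge0$. We use (\ref{koszul}) with $m=N-1$ and $j=a$, and put
\[W=S_{a+u}\oplus S_{a+v}\oplus\CC^e,\qquad U=S_{a+N-1}\oplus\bigl(\CC^e\otimes(S_u\oplus S_v)\bigr)\oplus\CC .\]
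Then $\dim W=a+c+r$. For $(s,t)\in\CC^2$ define
\[S_a\otimes\OO(-1)\xrightarrow{\ \alpha_{s,t}\ }(W\otimes\OO)\oplus\OO(-1)\xrightarrow{\ \gamma_{s,t}\ }U\otimes\OO(1)\]
by
\begin{align*}
\alpha_{s,t}(f)&=(xf,\ yf,\ 0;\ sf_0+tf_a),\\
\gamma_{s,t}(g,h,w;\lambda)&=(yg-xh,\ \ w\otimes(x,y),\ \ sx_ug_0+tx_0g_{a+u}-\lambda x_0x_u).
\end{align*}
Since $(xf)_0=x_0f_0$ and $(xf)_{a+u}=x_uf_a$, we have $\gamma_{s,t}\alpha_{s,t}=0$.

The generic rank of $\gamma_{0,0}$ is $(a+N)+e+1=c+r$. By Lemma~\ref{strata}(i), the locus where its rank is $c+r-i$ has codimension at least $i$, hence dimension at most $r-i$. By Lemma~\ref{general} there is $\pi\colon U\to I$ such that $\pi\gamma_{0,0}$ is surjective. Then $\pi\gamma_{s,t}$ is surjective for $(s,t)$ in an affine neighbourhood $T$ of the origin.

Let $B_{s,t}$ be the restriction of $\pi\gamma_{s,t}$ to $W\otimes\OO$. Let $A_{s,t}\colon\OO(-1)^a\to W\otimes\OO$ have as columns the vectors $(xf,yf,0)$ for
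\[f=z,\ z^2,\ \ldots,\ z^{a-1},\ t-sz^a .\]
These polynomials satisfy $sf_0+tf_a=0$, so $B_{s,t}A_{s,t}=0$.

Let $(s,t)\in T\setminus\{0\}$. The $a$ polynomials are linearly independent, so $A_{s,t}$ is injective at every point. The middle term is spanned by $W\otimes\OO$ and the image of $\alpha_{s,t}$, so $B_{s,t}$ is surjective. At the origin the last column of $A_{s,t}$ vanishes, and the complex is degenerate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{codim}]
Theorem~\ref{codim} follows from Corollary~\ref{bound} and Proposition~\ref{sharp}.

The conditions of Theorem~\ref{main} say that $a=c$ and $\sigma=1$. If they hold, $\cP^0$ is nonempty by Proposition~\ref{sharp} and affine by Corollary~\ref{affine}.

Suppose that they fail and that $\cP^0$ is nonempty. By Lemma~\ref{rank}, either $a=c$ and $\sigma\ge2$, or $a\neq c$ and $r\ge N$. Propositions \ref{sharp} and \ref{unequal} give a smooth affine variety $T$ of dimension at least two and a morphism $T\to\cP$ under which the inverse image of $\cP^0$ is the complement of a point. The morphism is affine and this complement is not. Hence $\cP^0$ is not affine.
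\end{proof}

\section{Instanton bundles of higher rank on $\PP^N$}

On projective space the degenerate complexes are cut out by a single invariant. For $r=2n$ this is proved in \cite{CO}. The following construction covers $r=2n+1$ as well.

\begin{thm}\label{invariant}
Let $X=\PP^{2n+1}$, $a=c$ and $r\in\{2n,2n+1\}$. There is a $\bG$-semi-invariant regular function $D$ on $\cP$ such that $\cP^0=\{D\neq0\}$.
\end{thm}

\begin{proof}
Let $M$ be the universal complex on $X\times\cP$. Here $p=n+1$, and the term of degree $j$ of $F(-n-1)$ is a sum of copies of $\OO(j-n-1)$. Only the extreme terms $S^{n+1}K\otimes\OO(-2n-2)$ and $S^{n+1}I\otimes\OO$ have cohomology. So the hypercohomology spectral sequence has only one possibly nonzero differential,
\[\varphi(A,B)\colon S^{n+1}K\otimes H^{2n+1}(\OO(-2n-2))\longrightarrow S^{n+1}I .\]
It is an equivariant square matrix of regular functions on $\cP$, and its formation commutes with restriction to a point of $\cP$.

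If $(A,B)$ is a monad, then $F\simeq G$. The terms of $G(-n-1)$ involve only $\OO(-1),\ldots,\OO(-2n-1)$. So the hypercohomology vanishes and $\varphi(A,B)$ is invertible.

If $B$ is not surjective at a point $\xi$, evaluation at $\xi$ maps $F(-n-1)$ to the skyscraper sheaf $S^{n+1}\coker B(\xi)$ placed in degree $n+1$. Hence the surjection $S^{n+1}I\to S^{n+1}\coker B(\xi)$ factors through $\HH^{n+1}(F(-n-1))=\coker\varphi(A,B)$, and $\det\varphi(A,B)=0$. The same applies to the dual complex, so we can take $D=\det\varphi(A,B)\cdot\det\varphi(B^t,A^t)$.
\end{proof}

\begin{rem}
After tensoring with an Ulrich sheaf, the same proof works on any $X$ of dimension $2n+1$ which carries one. Such sheaves are not available on all projective varieties (see \cite{An}), and we do not claim that an invariant $D$ exists for every $X$.
\end{rem}

We next show that the failure of affineness for $\sigma\ge2$ cannot be repaired by discarding the unstable bundles. For complete families of rank two bundles on $\PP^2$ see \cite{HH}.

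\begin{thm}\label{curves}
Let $N\ge3$, $\sigma\ge2$ and $k\ge2r$. The locus of slope stable $k$-instanton bundles of rank $r$ in the Maruyama scheme of $\PP^N$ contains a complete rational curve.
\end{thm}

\begin{proof}
We use (\ref{koszul}) with $m=r$ and $j=k-1$. Choose a general linear map $\pi\colon S_{k+r-1}\to\CC^k$ and a general flag $\Pi\subset\PP^{N+1}\subset\PP^{r+1}$, where $\Pi$ is a plane. Then $(\alpha,\pi\beta)$ is a monad on $\PP^{N+1}$. For $r$ even this follows from Lemma~\ref{strata}(ii). For $r$ odd we have $N+1\le r$, and it follows from Lemmas \ref{strata}(i) and \ref{general}. Let $E$ be its cohomology.

\smallskip
{\it Step 1: $H^0(E|_\Pi)=H^0(E^*|_\Pi)=0$.} Let $\Pi$ be spanned by the points $(x^{(i)},y^{(i)})$, $i=0,1,2$. They form a $2\times3$ matrix, with signed maximal minors $f=(f^{(0)},f^{(1)},f^{(2)})\in S_r^3$, and give an exact sequence on $\PP^1$
\[0\to\OO(-r)\xrightarrow{\ f\ }\OO^3\to\OO(u)\oplus\OO(v)\to0 .\]
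The triple $(1,z^u,z^r)$ arises in this way, and having a balanced cokernel is an open condition. So $f$ is a general element of $S_r^3$.

Twisting by $\OO(k-1)$ and using $k\ge r$, we see that $S_{k-1}^3\to S_{k-1+u}\oplus S_{k-1+v}$ is surjective. The kernel of its transpose is $H^0(E^*|_\Pi)$, which is therefore zero.

A section of $E|_\Pi$ is a pair $(g,h)$ such that $\lambda_i=y^{(i)}g-x^{(i)}h$ lies in $\ker\pi$ for $i=0,1,2$. These elements satisfy $\sum f^{(i)}\lambda_i=0$. But the map
\[(\ker\pi)^3\to S_{k+2r-1},\qquad(\lambda_i)\mapsto\textstyle\sum f^{(i)}\lambda_i,\]
is injective for general $\pi$ and $f$. Indeed it is injective for $f=(1,z,z^2)$ and $\ker\pi=\langle1,z^3,\ldots,z^{3r-3}\rangle$, a choice allowed by $k\ge2r$. So all $\lambda_i$ vanish, and $g=h=0$.

\smallskip
{\it Step 2: the jumping lines of $E|_\Pi$ form a smooth curve of degree $k$.} By \cite{OSS}, Lemma II.4.2.3, $E$ is trivial on the line through $(x,y)$ and $(x',y')$ if and only if the map $S_{k-1}\to\CC^k$, $g\mapsto\pi((xy'-x'y)g)$, is invertible. For a line in $\Pi$ with dual coordinates $t_i$ we have $xy'-x'y=\sum t_if^{(i)}$. So the jumping lines are the zeros of a form of degree $k$ in the $t_i$. It is enough to find one pair $(\pi,f)$ for which this form defines a smooth curve.

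Take $f=(1,z,z^2)$, distinct numbers $z_0,\ldots,z_k$, and
\[\pi(g)=(g(z_0),\ldots,g(z_k))\in\CC^{k+1}/\langle w\rangle\]
for a general vector $w$. Put $L_i=t_0+t_1z_i+t_2z_i^2$. By the Vandermonde formula, our form is a general linear combination of the products $\prod_{l\neq i}L_l$. No three of the lines $L_i=0$ are concurrent. Hence the base points of this linear system are their pairwise intersections, and at each of them some member is smooth. By Bertini's theorem the general member is smooth.

\smallskip
{\it Step 3: $E|_\Pi$ is slope stable.} Otherwise there is an exact sequence $0\to E_1\to E|_\Pi\to E_2\to0$ of nonzero torsion free sheaves with $c_1(E_1)\ge0$. The sheaves $E_1\subset E|_\Pi$ and $E_2^*\subset E^*|_\Pi$ are locally free. Since $E$ is trivial on a general line, so are $E_1$ and $E_2^*$. In particular $c_1(E_1)=0$ and
\[k=c_2(E_1)+c_2(E_2)\ge c_2(E_1)+c_2(E_2^*).\]
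By Step 1 the bundle $E_1$ is not trivial, so it has a jumping line (\cite{OSS}, Theorem I.3.2.1). Its jumping lines are those whose equation induces a singular map $H^1(E_1(-2))\to H^1(E_1(-1))$. Both spaces have dimension $c_2(E_1)$, so these lines form a curve defined by an equation of that degree. The inclusion $E_1\subset E|_\Pi$ remains injective on every line, so this curve is supported on the irreducible curve of Step 2. Hence $c_2(E_1)\ge k$. In the same way $c_2(E_2^*)\ge k$, which is a contradiction.

\smallskip
{\it Step 4: the complete curve.} The hyperplanes of $\PP^{N+1}$ on which $E$ is not slope stable form a closed subset of the dual space. If a hyperplane contains $\Pi$, then $E$ is stable on a general plane in it, and so on the hyperplane itself. Thus our closed subset misses a linear space of dimension $N-2\ge1$, and it has codimension at least two.

Let $\mu\colon\PP(S_N)\times\PP(S_1)\to\PP(S_{N+1})\simeq\PP^{N+1}$ be the multiplication map followed by a general linear isomorphism. By Kleiman's transversality theorem, the curve of hyperplanes $\mu(\PP^N\times\{t\})$ avoids the closed subset. So $\mu^*E$ is a family of stable instanton bundles over $\PP^1$.

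If its classifying map were constant, we would have $\mu^*E\simeq E_0\boxtimes\OO(d)$, because stable bundles are simple. Then $c_1(\mu^*E)=0$ would give $d=0$. This contradicts $c_2(\mu^*E)=k(h+h')^2$, where $h$ and $h'$ are the hyperplane classes of the two factors.
\end{proof}

\section{Instanton bundles on Fano threefolds}

On smooth Fano threefolds of Picard number one there is a second notion of instanton bundle (\cite{Fa}, \cite{Ku}). On $\PP^3$ it agrees with ours in rank two. We write $\cM_X(k)$ for the corresponding moduli space.

\begin{rem}
Let $Q$ be the quadric threefold, with spinor bundle $\mathcal S$, $c_1(\mathcal S)=-1$. By \cite{Fa}, for $k\ge2$ the space $\cM_Q(k)$ is the geometric quotient, by a reductive group, of a closed subset of the variety of monads
\[\OO(-1)^{k-1}\to\mathcal S^{k}\to\OO^{k-1}.\]
Here $p=2$ and $G=\OO(-1)$. The terms of negative degree of $F^*\otimes G$ and $G^*\otimes F$, and those of degree at most $-3$ of $F^*\otimes F$, are sums of the acyclic bundles $\mathcal S$, $\OO(-1)$, $\mathcal S(-1)$, $\OO(-2)$. The term of degree $-2$ of $F^*\otimes F$ is a sum of direct summands of $\mathcal S\otimes\mathcal S$, so it has no sections. Hence Corollary~\ref{criterion} also contains Faenzi's theorem that $\cM_Q(k)$ is affine.
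\end{rem}

Now let $X$ be a del Pezzo threefold of degree $3$, $4$ or $5$, so that $\omega_X=\OO(-2)$ and $\OO(1)$ is very ample. Then $\cM_X(k)$ parametrizes the stable rank two bundles $E$ with $c_1=0$, $c_2=k$ and $H^1(E(-1))=0$. These do not come from linear monads, and for them affineness fails. The proof uses elementary transformations along lines, as in \cite{Fa} and \cite{CF}.

\begin{thm}\label{delpezzo}
On a del Pezzo threefold $X$ of degree $3$, $4$ or $5$, the space $\cM_X(k)$ is not affine for any $k\ge3$.
\end{thm}

\begin{proof}
By \cite{CF}, Main Theorem 1, there is a slope stable $E\in\cM_X(k-1)$ with $\Ext^2(E,E)=0$ which is trivial on a general line $\ell\subset X$. Such a line has trivial normal bundle. For $q\in\PP(\Hom(E,\OO_\ell))=\PP^1$ let $E_q$ be the kernel of $q\colon E\to\OO_\ell$. It is a stable sheaf with Chern classes $(0,k,0)$ and $H^1(E_q(-1))=0$. These sheaves form a curve $C$ in the Maruyama scheme $\overline{\cM}\supset\cM_X(k)$.

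We have $\Ext^2(E,E_q)=0$, because $\Ext^1(E,\OO_\ell)=\Ext^2(E,E)=0$. Also $\Ext^3(\OO_\ell,E_q)=\Hom(E_q,\OO_\ell(-2))^*=0$, because $E_q|_\ell\simeq\OO_\ell^3$. So $\Ext^2(E_q,E_q)=0$. By Riemann--Roch, $C$ has a smooth connected open neighbourhood $U\subset\overline{\cM}$ of dimension $4k-3$. We shall shrink $U$ around $C$ when needed. Let $\Delta\subset U$ be the reduced locus of sheaves which are not locally free. By semicontinuity we may assume $U\setminus\Delta=U\cap\cM_X(k)$.

\smallskip
{\it Step 1: description of $\Delta$.} Let $\cE$ be a universal sheaf, defined \'etale locally on $U$. Let $\Sigma\subset X\times U$ be its singular scheme, given by the Fitting ideal. Locally on $X$ we have $E_q\simeq\OO\oplus\mathcal I_\ell$. So near every point of $\Sigma$ there is a resolution
\begin{equation}\label{res}
0\to\OO\xrightarrow{\ (w_1,w_2,w_3)\ }\OO^3\to\cE\to0,
\end{equation}
where $w_1,w_2$ have independent differentials along $X$, and $\Sigma$ is defined by $w_1,w_2,w_3$.

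No fibre of $\Sigma$ over a point $E'\in\Delta$ is finite. Otherwise $E'$ would be reflexive, so $E'^*\simeq E'$, and the nonzero sheaf $\sExt^1(E',\OO)$ would have length $2\ch_3(E')=0$.

Consider a discrete valuation ring mapping to $\Delta$ with its closed point in $C$. The flat limit of the generic fibre of $\Sigma$ is a one-dimensional subscheme of the special fibre $\ell$, so it equals $\ell$. Hence the pullback of $\Sigma$ is flat. By the valuative criterion of flatness, $\Sigma\times_U\Delta$ is a flat family of lines over $\Delta$ near $C$. Thus $w_3\in(w_1,w_2)$ on $X\times\Delta$. It follows that the double dual of $\cE|_{X\times\Delta}$ is locally free, and that its quotient by $\cE|_{X\times\Delta}$ is a line bundle on this family of lines.

So, after shrinking $U$, the set $\Delta$ consists of the points of $U$ of the form $\ker(E'\to\OO_{\ell'})$, where $(E',\ell')$ varies in a smooth connected neighbourhood of $(E,\ell)$. In particular $\Delta$ is irreducible of dimension at most $(4k-7)+2+1<\dim U$. Through its general point there passes a deformation $C'\subset\Delta$ of the curve $C$.

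\smallskip
{\it Step 2: $\Delta$ is a divisor with $\Delta\cdot C<0$.} Let $S\subset X$ be a smooth hyperplane section meeting $\ell$ transversally at a point $\xi$, and put $\Sigma_S=\Sigma\cap(S\times U)$. Near $\{\xi\}\times C$ the functions $w_1,w_2$ are coordinates along $S$. So $\Sigma_S$ projects isomorphically onto a Cartier divisor $\Delta'\subset U$ with support $\Delta$.

By (\ref{res}), the normal bundle of $\Sigma_S$ in $S\times U$ is canonically the restriction of $\cE\otimes\sExt^1(\cE,\OO)$. This does not depend on the choice of $\cE$. Over $C$ we may take
\[\cE=\ker\bigl(E\boxtimes\OO_{\PP^1}\to\OO_\ell\boxtimes\OO_{\PP^1}(1)\bigr).\]
On $\{\xi\}\times\PP^1$ the sheaf $\cE$ restricts to an extension of $\OO(-1)$ by $\OO(1)^2$, and $\sExt^1(\cE,\OO)$ restricts to $\OO(-1)$. So the normal bundle has degree $1-3=-2$ there. It is an extension of $\OO(\Delta')$ by the pullback of $T_S$, which is trivial on this curve. Hence $\Delta'\cdot C=-2$.

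\smallskip
{\it Step 3: conclusion.} Let $f\neq0$ be a regular function on $U\setminus\Delta$. Write its divisor on $U$ as $Z+m\Delta$, with $Z$ effective and not containing $\Delta$. For a general $C'$ we have $Z\cdot C'\ge0$ and $0=Z\cdot C'+m\,\Delta\cdot C'$. So $m\ge0$, and $f$ is regular on $U$.

If $\cM_X(k)$ were affine, the inclusion of $U\setminus\Delta$ would therefore extend to a morphism $U\to\cM_X(k)$. Since $\overline{\cM}$ is separated, this morphism would be the inclusion $U\subset\overline{\cM}$. That is impossible, because $E_q$ is not locally free.
\end{proof}

\end{document}
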